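# NONLINEAR FILTERING IN REAL TIME: THE OPTIMAL LEARNING TIME FOR ARBITRARY SIGNALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a causal phase space filter that learns from noisy data alone. Its mean square error comes within $O(\varepsilon\sigma^2)$ of that of the best $C^k$ filter chosen in hindsight, where $\sigma^2$ is the noise variance and $\varepsilon\ge\sqrt\sigma$. The noise law is unknown, and the signal is arbitrary except that its delay vectors occupy a set of box dimension $D$. For $D\ne2k$ the filter needs of order $\sigma^{-D/k}\varepsilon^{-\max(1+D/2k,\,D/k)}$ samples, at $O(\log(1/\sigma))$ operations each. For integer $D$ no method, even off-line, can do with fewer. Noise is also reduced when the error of a manifold approximation exceeds the noise level.

## 1. INTRODUCTION

Broad band signals that overlap with the noise in frequency can often be told apart from it in a delay reconstruction. Schreiber and Kantz [1] turned this observation into a real time method. They project each delay vector onto a local plane, fitted to past data and stored at a representative point. Their examples indicate that determinism is not needed, and that noise is reduced as long as the manifold approximation is more accurate than the data. They give no error bound, and leave open how much data and storage are really required. In this paper we will determine these requirements and construct a causal filter that meets them.

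Later theory has followed two lines. The geometric line assumes independent samples from a distribution on a manifold. Off-line rates are known for smooth manifolds [2], for $C^2$ manifolds in bounded noise [3], and in Gaussian noise [4]. Ref. [5] learns landmarks and tangent planes on-line, and its error analysis reaches the noise level up to a constant factor. The second line allows an arbitrary signal and competes with a class of filters. Moon and Weissman [6] do so causally, knowing only the noise variance, but against linear filters. Refs. [7, 8] compete with all nonlinear denoisers, but off-line and with a known noise law. The bound of Ref. [8] takes effect once the number of samples exceeds the number of $\sigma$-balls covering the signal, of order $\sigma^{-D}$.

Our result combines arbitrary signals, nonlinear competitors, an unknown noise law and causality. It takes effect at $\sigma^{-D/k}$ samples, has leading constant one, and has a sharp remainder. We know of no earlier result of this kind. The corresponding theory of on-line regression [9, 10], which shows the same change of regime at $D=2k$, needs training targets. Here the only available target is the noisy sample, which is itself an input of the filter.

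## 2. METHOD

We observe $s_n=x_n+\sigma\xi_n$, where $\{x_n\}$ is a fixed unknown sequence. Given an accuracy $\varepsilon$, we assume that the $\xi_n$ are independent, with

$$E\xi_n=0,\qquad |E\xi_n^2-1|\le\sqrt\varepsilon,\qquad E\xi_n^{12}\le\mu .\tag{1}$$

Thus even the noise level need only be known approximately. The delay vectors are $\mathbf s_n=(s_{n+L-m+1},\dots,s_{n+L})$, and likewise $\mathbf x_n$ and $\boldsymbol\xi_n$. The latency $L\in\{0,\dots,m-1\}$ may be zero. Let $\mathbf e$ be the coordinate vector with $\mathbf e\cdot\mathbf s_n=s_n$.

Let $K(r)$ count the dyadic cubes of side $r$ that contain one of $\mathbf x_1,\dots,\mathbf x_N$. Our only assumption on the signal is that, for some $D>0$,

$$K(r)\le\Lambda r^{-D}\qquad(\sigma\le r\le1).\tag{2}$$

The error of an estimate is $\mathcal E=N^{-1}\sum_{n=1}^NE(\hat x_n-x_n)^2$. Fix an integer $k\ge2$. The benchmark $\mathcal E^*$ is the infimum of this error over all filters

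$$\hat x_n=s_n-g(\mathbf s_n),\qquad g\in C^k(\mathbb R^m),\qquad|\partial^\alpha g|\le B\ \text{ for }|\alpha|\le k .$$

The function $g$ may be chosen with full knowledge of the clean signal. Throughout, $C$ and $c$ are positive constants that do not depend on $\sigma$, $\varepsilon$, $N$ or the signal.

The core of the method is a recursion that estimates $\xi_n$ from a feature vector $\phi_n$. This vector is affine in $\xi_n$, with a known slope $\chi_n$. Both have finitely many nonzero entries. Start with $A=I$ and $\theta=0$, and fix a constant $\eta$. Each sample is processed in three steps.

(1) Form the two-column matrix $U=(\phi,\chi)$ and compute

$$a=(a_0,a_1)^T=U^T\theta,\qquad H=\operatorname{tr}U^TA^{-1}U,\qquad w=\frac1{1+\eta^2H}.$$

(2) Put out $\hat x=s-\sigma\hat\xi$, where $\hat\xi=wa_0$.

(3) With $G=(a_0,-1)^T$ and $z=w(a-\eta G)$, update

$$A'=A+UU^T,\qquad A'\theta'=A\theta+Uz .$$

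The weight $w$ switches the correction off in unfamiliar parts of phase space. The vector $G$ is half the gradient of $a_0^2-2a_1+1$, the unbiased risk estimate for affine rules used in Refs. [6, 11]. The proof below uses the potential function of the on-line Newton method [12]. The new element is the damped rank two update, which makes the learning cost scale with $\sigma^2$ without any bound on the signal, the noise or the predictions.

**Proposition.** *Suppose that at each step there is a $\sigma$-field $\mathcal G$ for which $A$, $\theta$, $\chi$ and $\bar\phi=\phi-\xi\chi$ are measurable, and that with $T=2+\xi^2$ and some $\delta\le1/4$,*

$$|E(\xi|\mathcal G)|\le\delta,\qquad|E(\xi^2|\mathcal G)-1|\le\delta,\qquad E(T^2|\mathcal G)\le\Gamma.\tag{3}$$

*Take $\eta=8\Gamma^2$. Then for every non-random $\theta^*$ with $|\theta^*\cdot\chi_n|\le B'$ for all $n$,*

$$\sum_{n=1}^NE(\xi_n-\hat\xi_n)^2\le\sum_{n=1}^NE(\xi_n-\theta^*\!\cdot\phi_n)^2+|\theta^*|^2+C\,E\log\det A_N+C\delta^2N,\tag{4}$$

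*where $A_N$ is the final matrix and $C$ depends only on $\Gamma$ and $B'$.*

*Proof.* We may assume that the right side is finite. Put $V=(\theta-\theta^*)^TA(\theta-\theta^*)$, $a^*=U^T\theta^*$, $\Delta=a-a^*$ and $S=U^TA^{-1}U$. The quadratic function

$$\vartheta\mapsto(\vartheta-\theta)^TA(\vartheta-\theta)+|z-U^T\vartheta|^2$$

has matrix $A'$, minimiser $\theta'$ and minimum $(z-a)^T(I+S)^{-1}(z-a)$. Evaluate it at $\theta^*$. With $\rho=1/(1+H)$ and $\zeta=a-\eta G$, this gives

$$
\begin{aligned}
V'-V&\le|z-a^*|^2-\rho|z-a|^2\\
&=(1-\rho)w\,(w|\zeta|^2-2\zeta\cdot a)+2w\,\zeta\cdot\Delta+|a^*|^2-\rho|a|^2 .
\end{aligned}
$$

Here $w|\zeta|^2-2\zeta\cdot a\le\eta^2|G|^2-|a|^2$ and $2\zeta\cdot\Delta=|a|^2-|a^*|^2+|\Delta|^2-2\eta G\cdot\Delta$. Since $(1-\rho)w\eta^2=\rho(1-w)$, the terms in $|G|^2$ and $|a|^2$ add up to $\rho(1-w)(|G|^2-|a|^2)\le1-w$. Hence

$$V'-V\le w\,(|\Delta|^2-2\eta G\cdot\Delta)+(1-w)(|a^*|^2+1).\tag{5}$$

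By convexity, $(\xi-\hat\xi)^2\le w(\xi-a_0)^2+(1-w)\xi^2$. Also,

$$(\xi-a_0)^2-(\xi-a_0^*)^2=2G\cdot\Delta-\Delta_0^2+2(\Delta_1-\xi\Delta_0).$$

Eliminate $G\cdot\Delta$ by (5), and use $(a_0^*)^2/\eta\le(\xi-a^*_0)^2+\xi^2$. This yields

$$
\begin{aligned}
(\xi-\hat\xi)^2-(\xi-a_0^*)^2\le{}&\frac{V-V'}\eta+w\Big[\frac{|\Delta|^2}\eta-\Delta_0^2+2(\Delta_1-\xi\Delta_0)\Big]\\
&+(1-w)(2\xi^2+B'^2+1).
\end{aligned}\tag{6}
$$

Because $w|\Delta|^2\le wHV\le V/\eta^2$, induction on (6) shows that all terms are integrable.

Now take expectations given $\mathcal G$. Let $\bar H$, $\bar w$ and $p$ be the values of $H$, $w$ and $\Delta$ when $\phi$ is replaced by $\bar\phi$. They are $\mathcal G$-measurable, and $\Delta=(p_0+\xi p_1,p_1)^T$. This shear and its inverse have squared norm at most $T$. Therefore $|\Delta|^2\le T|p|^2$, and each of $H$, $w$, $1-w$ is within a factor $T$ of its barred value. In particular,

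$$|w-\bar w|=|w(1-\bar w)-\bar w(1-w)|\le T\bar w(1-\bar w).$$

By (3), $E\Delta_0^2\ge|p|^2/2$. The Cauchy–Schwarz inequality then gives

$$Ew\Delta_0^2\ge\bar w\,\frac{(E\Delta_0^2)^2}{E\,T\Delta_0^2}\ge\frac{\bar w|p|^2}{4\Gamma},\qquad\text{while}\qquad Ew|\Delta|^2\le\Gamma\bar w|p|^2 .$$

The variable $\Delta_1-\xi\Delta_0=p_1(1-\xi^2)-p_0\xi$ has modulus at most $T|p|$ and mean at most $2\delta|p|$. So the middle term of (6) has conditional mean at most

$$\bar w\Big[-\frac{|p|^2}{8\Gamma}+2|p|\big(2\delta+\Gamma(1-\bar w)\big)\Big]\le64\Gamma\delta^2+16\Gamma^3(1-\bar w).$$

The last term has conditional mean at most $\Gamma(2+B'^2)(1-\bar w)$. Moreover, $E(1-w)\ge(1-\bar w)E(1/T)\ge(1-\bar w)/\Gamma$, and

$$1-w\le\eta^2\log(1+H)\le\eta^2\log\det(I+S)=\eta^2\log\frac{\det A'}{\det A}.$$

Taking full expectations and summing (6) over the steps proves (4). ∎

## 3. REAL TIME FILTERING

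Three difficulties arise when the recursion is applied in phase space. Successive delay vectors share their noise. The choice of a neighbourhood depends on the very noise that is to be removed. Finally, the matrix $A$ is large. We treat them in turn, assuming from now on that

$$\sqrt\sigma\le\varepsilon\le\varepsilon_0\tag{7}$$

for a sufficiently small constant $\varepsilon_0\le1/4$.

(1) We run $L+1$ copies of the recursion, one for each residue of $n$ modulo $L+1$. The state used for $s_n$ then depends on the data only through $s_i$ with $i<n$.

(2) We choose neighbourhoods with a dithered vector, a device known from selective inference [13]. Let

$$\mathbf y_n=\mathbf s_n+b\,\omega_n\mathbf e,\qquad b=\sqrt{\varepsilon\sigma},$$

where the filter draws the $\omega_n$ independently with density $\frac72(1+|\omega|)^{-8}$. Let $\mathcal G_n$ be generated by $\mathbf y_n$ and all $\xi_i,\omega_i$ with $i\ne n$. Put $\kappa=\sigma/b$, so that $\kappa\le\sqrt\varepsilon$ by (7).

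By Bayes' formula, conditioning on $\mathcal G_n$ multiplies the law of $\xi_n$, before normalisation, by a factor between $(1+\kappa|\xi|)^{-8}$ and $(1+\kappa|\xi|)^8$. This factor differs from one by at most $8\kappa(1+|\xi|)^8$. By (1), the moments of order up to four change by $O(\sqrt\varepsilon)$. Hence (3) holds with $\delta=C\sqrt\varepsilon\le1/4$ and with $\Gamma$ depending only on $\mu$.

(3) We arrange the representatives in a tree, as in the chaining algorithms of Ref. [10]. Its nodes are the dyadic cubes of side $r_j=2^{-j}$, $j=0,\dots,J$. Let $j_0$ be the first level with $r_j^k\le\sqrt\varepsilon\,\sigma$, and $J$ the first with $r_j^k\le\varepsilon\sigma$. Then $r_J\ge b/2\ge\sigma$. Define the weights

$$\lambda_j=r_j^k\quad(j\le j_0),\qquad\lambda_j=\frac{\sqrt\varepsilon\,\sigma}{\nu_j},\quad\nu_j=\min(j-j_0,\,J-j+1)\quad(j>j_0).$$

A cube $q$ of level $j$ with centre $\mathbf o_q$ carries the monomials $\psi_{q\alpha}(\mathbf y)=\lambda_j((\mathbf y-\mathbf o_q)/r_j)^\alpha$, $|\alpha|<k$. For the $J+1$ cubes containing $\mathbf y_n$, set

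$$\chi_{n,q\alpha}=\partial_{\mathbf e}\psi_{q\alpha}(\mathbf y_n),\qquad\sigma\phi_{n,q\alpha}=\psi_{q\alpha}(\mathbf y_n)+(s_n-\mathbf e\cdot\mathbf y_n)\,\chi_{n,q\alpha}.$$

All other entries are zero. Both $\chi_n$ and $\phi_n-\xi_n\chi_n$ are $\mathcal G_n$-measurable, so the Proposition applies to each copy.

The matrix $A$ never has to be formed. Algebraically, $\theta$ and $A^{-1}$ are the posterior mean and covariance of a standard Gaussian coefficient vector $\vartheta$, given measurements $z$ of $U^T\vartheta$ with unit errors. Each measurement involves only $P_q$ for one leaf $q$, where $P_q$ is the sum of the polynomials on the path from the root to $q$. We can therefore use the Kalman filter on a tree [14].

At each visited cube we store the quadratic function $W_q(P)$ equal, up to a constant, to minus twice the log likelihood of the measurements below $q$, given $P_q=P$. A child $q'$ contributes to $W_q$ the term

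$$\min_{\vartheta_{q'}}\big[\,|\vartheta_{q'}|^2+W_{q'}(P+\vartheta_{q'}\cdot\psi_{q'})\,\big].$$

The bracket also determines the Gaussian posterior of $P_{q'}$ given $P_q$. One descent along the current path thus gives the mean and covariance of the leaf polynomial, and hence $a$ and $H$. One ascent replaces the old contributions along the path by the new ones. The matrices involved have a size that depends only on $m$ and $k$. Each sample therefore costs $O(J)=O(\log(1/\sigma))$ arithmetic operations and table look-ups, however many representatives have been stored.

## 4. RESULTS

**Arbitrary signals—** Define the learning time

$$N_\varepsilon=\sigma^{-D/k}\,\varepsilon^{-\max(1+D/2k,\ D/k)} .$$

**Theorem 1.** *Assume (1), (2), (7) and $D\neq2k$. The filter of Section 3 delivers $\hat x_n$ as soon as $s_{n+L}$ has been measured, and for every $N$,*

$$\mathcal E\le\mathcal E^*+C\varepsilon\sigma^2\,(1+N_\varepsilon/N).\tag{8}$$

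*Here $C$ depends only on $m,k,\mu,B,\Lambda,D$. The filter does not use $B$, $\Lambda$, $D$ or $N$. For $D=2k$, the bound holds with $N_\varepsilon\log^3(1/\varepsilon)$ in place of $N_\varepsilon$.*

*Proof.* Since $g=0$ is admissible, it suffices to compare with a filter $g$ whose error satisfies $\mathcal E(g)\le2\sigma^2$. We will construct $\theta^*$ from $g$ and bound the terms of (4).

Call a cube *near* if it equals or touches a cube of the same level that contains some $\mathbf x_n$. There are at most $3^mK(r_j)$ near cubes at level $j$, and the parent of a near cube is near. Let $R_n=|\mathbf y_n-\mathbf x_n|_\infty$. If the level $j$ cube containing $\mathbf y_n$ is not near, then $R_n\ge r_j$. Since $\sigma\le b$ and $E\omega^6<\infty$,

$$E(1+\omega_n^2)R_n^4\le Cb^4=C\varepsilon^2\sigma^2.\tag{9}$$

Let $g_q$ be the Taylor polynomial of $g$ of degree $k-1$ at $\mathbf o_q$. On a near cube, let $\theta^*_q$ be the coefficient vector of $g_q-g_{\mathrm{parent}(q)}$ in the basis $\psi_{q\alpha}$, with nothing subtracted at level zero. On other cubes let $\theta_q^*=0$. The difference of Taylor polynomials is $O(r_j^k)$ on $q$, so $|\theta^*_q|\le Cr_j^k/\lambda_j$. Thus

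$$|\theta^*|^2\le C\sum_{j\le j_0}K(r_j)+\frac C{\varepsilon\sigma^2}\sum_{j>j_0}\nu_j^2\,r_j^{2k}K(r_j).\tag{10}$$

Along the path of $\mathbf y_n$, these polynomials sum to $g_q$, where $q$ is the smallest near cube containing $\mathbf y_n$. Hence $|\theta^*\cdot\chi_n|=|\partial_{\mathbf e}g_q(\mathbf y_n)|\le C$. The side $r\le1$ of $q$ is at most $\max(r_J,2R_n)$. Taylor's formula and $k\ge2$ give

$$|\sigma\theta^*\!\cdot\phi_n-g(\mathbf s_n)|\le C(r^k+r^{k-1}b|\omega_n|+b^2\omega_n^2)\le C(\varepsilon\sigma+R_n^2+b^2\omega_n^2).$$

If no near cube contains $\mathbf y_n$, the sum is empty and $R_n\ge1$, so the final bound still holds. By (9), its root mean square is at most $C\varepsilon\sigma$. Minkowski's inequality now gives

$$\frac{\sigma^2}N\sum_nE(\xi_n-\theta^*\!\cdot\phi_n)^2\le\big(\sqrt{\mathcal E(g)}+C\varepsilon\sigma\big)^2\le\mathcal E(g)+C\varepsilon\sigma^2.\tag{11}$$

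By Hadamard's inequality, each copy has $\log\det A\le\sum_{q,\alpha}\log(1+X_{q\alpha})$, where $X_{q\alpha}=\sum_n(\phi_{n,q\alpha}^2+\chi_{n,q\alpha}^2)$. Since $\sigma\le b\le2r_j$, sample $n$ adds at most $C(1+\omega_n^2)\lambda_j^2/\sigma^2$ to the $X$'s of level $j$. We distinguish three kinds of cube.

- For $j>j_0$, use $\log(1+X)\le X$. The expected total is at most $C\varepsilon N\sum_j\nu_j^{-2}\le C\varepsilon N$.
- For $j\le j_0$ and $q$ not near, use the same inequality. Since $\sum_jr_j^{2k}\mathbf 1\{r_j\le R_n\}\le2R_n^4$, the expected total is at most $C\varepsilon^2N$ by (9).
- For $j=j_0-i$ and $q$ near, use $\log(1+X)\le\log Y+X/Y$ with $Y=2^{(2k+1)i}$. Since $\lambda_j^2/\sigma^2\le2^{2ki}\varepsilon$, this level contributes at most $CiK(r_j)+C2^{-i}\varepsilon N$.

With (2), these bounds sum to

$$E\log\det A\le C\varepsilon N+C2^{j_0D},\qquad 2^{j_0D}\le C(\sqrt\varepsilon\,\sigma)^{-D/k}\le C\varepsilon N_\varepsilon .$$

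The first term of (10) is also at most $C2^{j_0D}$. The second is at most $C(\varepsilon\sigma^2)^{-1}\sum_{j>j_0}\nu_j^22^{j(D-2k)}$. For $D<2k$, use $\nu_j\le j-j_0$ to bound it by $C2^{j_0D}$. For $D>2k$, use $\nu_j\le J-j+1$ to bound it by $C\varepsilon2^{JD}\le C\varepsilon N_\varepsilon$. For $D=2k$, it is at most $C\varepsilon N_\varepsilon(J-j_0)^3$, and $J-j_0\le C\log(1/\varepsilon)$.

Add (4) over the $L+1$ copies, multiply by $\sigma^2/N$, and insert (11) and $\delta^2\le C\varepsilon$. This proves (8). ∎

If $D$ is known, the history can be limited by clearing the trees every $\lceil N_\varepsilon\rceil$ samples. Applying Theorem 1 to each stretch shows that (8) persists, even if the benchmark may choose a new $g$ for every stretch. The expected number of stored cubes is then at most $CN_\varepsilon$ at all times. Indeed, there are at most $C2^{JD}\le CN_\varepsilon$ near cubes. Each sample opens at most $2R_n^4/r_J^4$ others, and this has bounded mean by (9).

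**Signals near a manifold—** Consider now the situation of Ref. [1]. Suppose that $\mathbf x_n=\mathbf p_n+\mathbf d_n$, where the $\mathbf p_n$ lie in a fixed compact part of a $C^k$ submanifold of dimension $Q\ge1$. The approximation error $\mathbf d_n$ is normal to the manifold, with $|\mathbf d_n|\le\Lambda'\sigma$ for an arbitrary constant $\Lambda'$. Then (2) holds with $D=Q$, and possibly with a smaller $D$ if the $\mathbf p_n$ lie on a fractal attractor. Let $\Pi_n$ be the tangent projector at $\mathbf p_n$. Let $h$ and $d^2$ be the time averages of $|\Pi_n\mathbf e|^2$ and $(\mathbf e\cdot\mathbf d_n)^2$. Over the $m$ choices of $\mathbf e$, the mean of $h$ is $Q/m$.

**Corollary.** *If in addition $E\xi_n^2=1$ and $h<1$, then under the conditions of Theorem 1 and for $N\ge N_\varepsilon$,*

$$\mathcal E\le h\sigma^2+\frac{d^2\,(1-h)\sigma^2}{d^2+(1-h)\sigma^2}+C\varepsilon\sigma^2,\tag{12}$$

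*where $C$ depends also on the manifold and on $\Lambda'$.*

*Proof.* We need a compactly supported $g_0\in C^k$ with $g_0=0$ and $\nabla g_0=(I-\Pi)\mathbf e$ on the compact part. A standard extension formula provides it. Take local $C^k$ coordinates $(u,t)$ in which the manifold is $t=0$. There $(I-\Pi)\mathbf e=\sum_iF_i(u)\nabla t_i$ with $F_i\in C^{k-1}$. For a smooth compactly supported $\varphi$ of integral one, put

$$g_{\rm loc}(u,t)=\sum_it_i\int F_i(u+t_iv)\,\varphi(v)\,dv .$$

This has the required value and gradient at $t=0$. Integration by parts writes its first derivatives as sums of integrals of $F_i(u+t_iv)$ against smooth kernels, so it is $C^k$. A partition of unity gives $g_0$.

For $g=\lambda g_0$ with $0\le\lambda\le1$, Taylor expansion at $\mathbf p_n$ gives

$$\hat x_n-x_n=\sigma\big(\mathbf e-\lambda(I-\Pi_n)\mathbf e\big)\cdot\boldsymbol\xi_n-\lambda\,\mathbf e\cdot\mathbf d_n+O(|\mathbf d_n+\sigma\boldsymbol\xi_n|^2).$$

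Hence $\mathcal E(g)=h\sigma^2+(1-\lambda)^2(1-h)\sigma^2+\lambda^2d^2+O(\sigma^3)$. Minimise over $\lambda$ and apply (8). ∎

The case $\lambda=1$ is, to leading order, projection onto the *true* manifold. Its error $h\sigma^2+d^2$ exceeds that of the raw data once $d^2>(1-h)\sigma^2$, which is the limitation noted in Ref. [1]. The leading terms of (12) never exceed $h\sigma^2+d^2$ and are below $\sigma^2$ for every $d$. For any fixed $\Lambda'$ and $h<1$, noise is therefore reduced once $\varepsilon$ is small enough.

The gain in storage already shows for a sinusoid of irrational frequency, whose delay vectors fill an ellipse. A straight line passes within distance $t$ of at most a fraction $C\sqrt t$ of this curve. Cleaned vectors confined to $\ell$ stored lines thus have a long-run mean square error of at least $c\ell^{-4}$. Projection needs of order $\sigma^{-1/2}$ representatives before it improves the delay vectors at all. At fixed $\varepsilon$, the present filter needs $O(\sigma^{-1/k})$, and $k$ can be chosen freely.

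**Limits for any filter—** Let us finally show that the learning time cannot be shortened. A *filter with $M$ bits* is a possibly randomised, time dependent rule that computes its output and its next state from $\mathbf s_n$ and a state with $2^M$ values.

**Theorem 2.** *Let $D\in\{1,\dots,m-1\}$, let the $\xi_n$ be standard Gaussian, and let $N$ be a multiple of $2m$. There are $B,\Lambda,c,\varepsilon_0$, depending only on $m$ and $k$, such that under (7):*

*(a) If $N\le N_\varepsilon$, then for every estimator, even one that sees the whole recording, some signal obeying (2) gives $\mathcal E\ge\mathcal E^*+c\varepsilon\sigma^2$.*

*(b) For every such multiple $N$, however large, and every filter with $M\le c\sigma^{-D/k}$ bits, some signal obeying (2) gives $\mathcal E\ge\mathcal E^*+c\sigma^2$.*

*Proof.* It suffices to obtain these inequalities on average over random signals. We use two facts.

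The first is the van Trees inequality [15]. Let a scalar parameter have an absolutely continuous prior density on an interval, vanishing at its ends, with Fisher information $I_0$. If the Gaussian observations carry information at most $I_1$, every estimator has mean square error at least $1/(I_0+I_1)$.

The second concerns a random sign with prior mean $\bar\beta$, observed in Gaussian noise at total signal-to-noise ratio $\gamma$. With prior weights $\pi_\pm$ and observation densities $f_\pm$, its least mean square error is

$$\int\frac{4\pi_+\pi_-f_+f_-}{\pi_+f_++\pi_-f_-}\ge(1-\bar\beta^2)\int\min(f_+,f_-)\ge(1-\bar\beta^2)(1-\sqrt\gamma).\tag{13}$$

The signals are perturbations of the clock $10\,(n\bmod2m)$. The first $m$ samples of period $t$ form the delay vector of one index, which we call the *response*. To the response we add $v_t\in[-1,1]$. To $D$ other fixed positions among these $m$, the *inputs*, we add the components of $\mathbf u_t\in[0,1]^D$. All input components are independent with density $2\sin^2\pi u$, for which $I_0=4\pi^2$. Each delay vector involves the perturbations of at most one period. Hence $K(r')\le C(r')^{-D}$ at all scales $r'\in[\max_t|v_t|,1]$.

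Delay vectors of different phases are far apart. By means of smooth cut-offs, the benchmark can therefore use a separate $C^k$ rule for each phase. The Gaussian tails outside the cut-offs add only $O(\sigma^4)$ to its error. We let it return the clock value at unperturbed positions and the raw sample at inputs, with errors $0$ and $\sigma^2$.

For a small $r$, place $K_0\asymp r^{-D}$ disjoint cubes of side $r$ in $[1/4,3/4]^D$. Let $\varphi_i$ be rescaled copies of a fixed smooth bump with values in $[0,1]$, supported in these cubes. Put $f=\alpha\sum_i\beta_i\varphi_i$, where $|\beta_i|\le1$ and $\alpha\le r^k$. Then $f$ has bounded $C^k$ norm, $|\nabla f|\le C\alpha/r$, and $E\varphi_i(\mathbf u_t)^2\ge cr^D$. For (a), at least one of the following two cases applies.

*First case: $N\le\varepsilon^{-1}(\sqrt\varepsilon\,\sigma)^{-D/k}$.* Take $r^k=\sqrt\varepsilon\,\sigma$, $\alpha=c_1r^k$, independent fair signs $\beta_i$, and $v_t=f(\mathbf u_t)$. Then $|v_t|\le\sigma$, so (2) holds. Also $|\nabla f|^2\le C\sigma$.

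At the response, the benchmark applies $f$ to the noisy inputs, with error at most $C\sigma^3$. At an input, any estimator has error at least $\sigma^2-C\sigma^3$. This follows from van Trees after revealing $f$ and all other inputs.

To bound the estimator's error at the response, reveal all inputs. If $\mathbf u_t$ lies in cube $i$, the sign $\beta_i$ is observed with $\gamma=\sum_{t'}\alpha^2\varphi_i(\mathbf u_{t'})^2/\sigma^2$. For small $c_1$,

$$E(\gamma\,|\,\mathbf u_t)\le c_1^2\varepsilon\,(1+2^DNr^D)\le c_1^2(1+2^D)\le1/4 .$$

By (13) and Jensen's inequality, the error is at least $\frac12\alpha^2\sum_iE\varphi_i^2\ge c\varepsilon\sigma^2$. Since $\sigma\le\varepsilon^2$, this dominates the terms $C\sigma^3$.

*Second case: $N\le(\varepsilon\sigma)^{-D/k}$.* Take $\alpha=r^k=\varepsilon\sigma$, so that $Nr^D\le1$ and $\sigma/r\le\sqrt\varepsilon$. Draw the $v_t/\sigma$ independently of each other and of the inputs, with density proportional to $e^{-v^2/2}\Psi(\sqrt\varepsilon\,v)^2$. Here $\Psi$ is a smooth even cut-off, equal to one on $[-1/2,1/2]$ and positive exactly on $(-1,1)$. This density has variance and Fisher information $1+O(\varepsilon^2)$.

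We have $|v_t|\le r$, and $K\le N\le r^{-D}$ at scales below $r$, so (2) holds. By van Trees, any estimator has error at least $\sigma^2-C\sigma^4$ at inputs and at least $\sigma^2/2-C\varepsilon^2\sigma^2$ at responses.

The benchmark sets $\beta_i=\operatorname{sign}v_t$ if $\mathbf u_t$ is the only input vector in cube $i$, and $\beta_i=0$ if the cube holds none or several. It estimates $v_t$ by half its noisy value plus $f(\tilde{\mathbf u}_t)$, where $\tilde{\mathbf u}_t$ denotes the noisy inputs. Its error at the response is at most

$$\tfrac14(\sigma^2+Ev_t^2)-E\,v_tf(\tilde{\mathbf u}_t)+\alpha^2 .$$

An input vector is alone in its cube with probability at least $(1-2^Dr^D)^N\ge c$. Hence $E\,v_tf(\mathbf u_t)\ge c\alpha\sigma$. Replacing $\mathbf u_t$ by $\tilde{\mathbf u}_t$ changes this by at most $C\alpha\sigma^2/r\le C\sqrt\varepsilon\,\alpha\sigma$. The benchmark error is thus at most $\sigma^2/2-c\varepsilon\sigma^2$, which proves (a).

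For (b), use the signals of the first case with $r^k=\sigma$ and $\alpha=\sigma/2$. The bounds for the inputs and the benchmark are unchanged. Condition on the filter's random choices and on the noise at unperturbed positions. Let $Z$ be the state just before the perturbations of period $t$ enter the delay vector, and put $\bar\beta_i=E(\beta_i|Z)$.

The signs are independent, so their mutual informations with $Z$ sum to at most $M\log2$. Pinsker's inequality gives $\sum_iE\bar\beta_i^2\le2M$. Given $Z$ and $\mathbf u_t$, the only further information about the signs available for the response is one sample, with $\gamma\le1/4$. By (13), the error at the response is at least

$$\tfrac12\alpha^2\sum_iE\varphi_i^2\,(1-E\bar\beta_i^2)\ge c\sigma^2r^D(K_0-2M).$$

For $M\le K_0/4$ this is at least $c\sigma^2$, which proves (b). ∎

Table 1 collects the results. Its first two rows follow by solving $N=N_\varepsilon$ for $\varepsilon$.

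| | Achieved causally | Lower bound |
|---|---|---|
| $\mathcal E-\mathcal E^*$ for $D<2k$ | $(\sigma^2/N)^{2k/(2k+D)}$ | the same, also off-line |
| $\mathcal E-\mathcal E^*$ for $D>2k$ | $\sigma N^{-k/D}$ | the same, also off-line |
| Storage at fixed small $\varepsilon$ | $\sigma^{-D/k}$ numbers, on average | $\sigma^{-D/k}$ bits |

*Table 1: Worst case orders of magnitude in the range (7). The lower bounds are for integer $D<m$.*

## 5. DISCUSSION

We have shown that a causal filter can match the best smooth nonlinear filter after a learning time set by the box dimension of the signal. Determinism, stationarity and the existence of a manifold are all unnecessary. For integer $D<m$ with $D\ne2k$, working in real time and not knowing the noise law cost only a constant factor in the worst case learning time. The limits imposed on locally linear projection by curvature and by an imperfect manifold can both be overcome.

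The sharp statements concern small, serially independent noise, a fixed embedding dimension and accuracies $\varepsilon\ge\sqrt\sigma$. The constants have not been optimised and are large, and round-off has not been analysed. No numerical tests were made, so we claim no speed-up on any particular recording. The separation of two structured components, such as the maternal and fetal electrocardiograms of Ref. [1], is a different problem and is not covered.
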